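# All strong confinement limits of a nonlinear Fokker–Planck equation, and Wasserstein stability in non-convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlinear nonlocal Fokker–Planck equations in $\mathbb R^d$ whose external potential tends to infinity outside a bounded domain, with no restriction on the support of the initial datum. Every limit solves the equation in the domain with a non-negative measure as boundary influx. If $d\ge2$ and the exterior is connected, every influx allowed by the total mass occurs. This settles a conjecture of Alasio, Bruna and Carrillo. The predicted non-uniqueness holds in the strongest form, while the predicted collapse onto the boundary at time zero holds for steep potentials and fails for flat ones. To treat the limit problem, we prove stability in the quadratic Wasserstein distance for degenerate aggregation-diffusion equations in non-convex domains. In particular, the no-flux problem in such domains is well posed for measure data.

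*Keywords:* Fokker–Planck equations, strong confinement, degenerate diffusion, measure data, optimal transport.

## 1. Introduction

The subject of this paper is the aggregation-diffusion equation
$$\partial_tu=\operatorname{div}\big[\nabla\phi(u)+u\nabla V_0+u\nabla W*u\big],\qquad x\in\Omega,\ t>0,\tag{1}$$
in a bounded domain $\Omega\subset\mathbb R^d$. It governs the density of particles that diffuse under an external potential $V_0$ and interact through $W$. The wall of the container is usually modelled by a no-flux condition. It can also be modelled by a large potential, which leads to
$$\partial_tu_k=\operatorname{div}\big[\nabla\phi(u_k)+u_k\nabla V_k+u_k\nabla W*u_k\big],\qquad x\in\mathbb R^d,\ t>0,\tag{2}$$
where $V_k=V_0$ in $\Omega$ and $V_k\to\infty$ outside.

Alasio, Bruna and Carrillo [1] proved that (2) converges to the no-flux problem when the initial datum $u_0$ is supported in $\Omega$. For other data, and $d\geq2$, they made a conjecture in two parts. First, the exterior mass should collapse onto $\partial\Omega$, so that the limit has initial datum $u_0|_\Omega+\mathcal M$ for a boundary measure $\mathcal M$. Second, $\mathcal M$ should depend on the sequence $V_k$.

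Our goal is to find the limits for arbitrary confining potentials and data of arbitrary support. There are two obstacles. The initial free energy diverges, at a rate over which we have no control. Moreover, the limit problem has measure data in a domain that need not be convex, where the free energy is in general not displacement semiconvex. We show that the wall becomes a one-way membrane: mass never leaves $\Omega$, and it can be made to enter at any prescribed times and places. We also prove a Wasserstein estimate for the limit problem that does not require convexity.

Approximation of boundary conditions by drifts was studied by Alexander and Kim [2] for local non-degenerate equations. Recently Seo, Choi and Kim [18, 19] obtained flux limits and sharp rates for linear diffusion in convex domains, with data supported in the domain or concentrated in a thin layer around it.

Wasserstein stability for nonlinear diffusion is classical in $\mathbb R^d$ and in convex domains [4, 9, 16]. It was extended to manifolds with a lower Ricci bound in [12], using the smoothing effect. In non-convex domains it is known for linear diffusion [20, 23] and for pure aggregation [10]. Chain rules and variational inequalities in such domains were obtained in [11, 15]. We know of no earlier estimate of this kind for porous medium diffusion in a non-convex domain.

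Several of our tools are borrowed. The truncations of Section 3 come from the theory of equations with measure data [6, 7]. The exponential weight of Section 4 is modelled on that of Lions and Sznitman [14] and is related to the conformal changes in [23]. Differentiating a transport cost through its Kantorovich potentials follows [8]. The new point in Section 4 is that the weight can be made so concave near the boundary that no upper bound on the diffusivity is needed there.

Section 2 states the results. Section 3 contains the compactness argument and Section 4 the stability estimate. In Section 5 we identify the influx for particular potentials and construct potentials with a prescribed influx.

## 2. Outline of the results

We write $\Omega^c=\mathbb R^d\setminus\overline\Omega$, $Q_T=(0,T)\times\mathbb R^d$ and $\Omega_T=(0,T)\times\Omega$. The outer normal is $n$, and $d_2$ is the quadratic Wasserstein distance for the Euclidean metric. Constants never depend on $k$. In Sections 3 and 5 they may depend on $T$.

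**Assumption 1.** The following conditions hold throughout.

1. $\Omega$ is bounded, connected and of class $C^2$.
2. $u_0$ is a bounded probability density on $\mathbb R^d$ with finite second moment. We set $M=\int_{\Omega^c}u_0$.
3. $0\le V_0\in W^{2,\infty}(\mathbb R^d)$ and $\nabla W\in W^{1,\infty}(\mathbb R^d)$.
4. $\phi\in C^1([0,\infty))$, $\phi(0)=0$, and $a(s)=\phi(s)/s$ is non-decreasing. For some $m\ge1$ and $\kappa\in\{0,1\}$, the function $\phi'(s)$ lies between two positive multiples of $\kappa+s^{m-1}$.

Examples are $\phi(s)=s$, $s^m$ and $s+s^m$. The monotonicity of $a$ and the bounds on second derivatives are not assumed in [1]. We use the exponents
$$\alpha=\frac d{d(m-1)+2},\qquad\gamma=\alpha(m-1)<1.\tag{3}$$

**Definition 1 (Confining sequence).** A sequence of locally Lipschitz functions $V_k\ge0$ is *confining* if $V_k=V_0$ in $\Omega$ and $V_k\to\infty$ a.e. in $\Omega^c$.

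This includes both classes of [1]. In those, $V_k\ge k$ at distance more than $1/k$ from $\Omega$. In that region either $V_k=k$ (the *$L^2$ setting*) or $V_k$ grows at least quadratically (the *free energy setting*).

**Definition 2 (Solution in the whole space).** A solution of (2) is a non-negative, locally bounded distributional solution $u_k\in C([0,\infty);L^1(\mathbb R^d))$ with $u_k(0)=u_0$ such that, for all $T$,
$$\phi(u_k)\in L^2(0,T;H^1_{loc}(\mathbb R^d)),\qquad J_k:=\nabla\phi(u_k)+u_k\nabla V_k+u_k\nabla W*u_k\in L^1(Q_T).$$

Such solutions have mass one. When $\nabla V_k$ is the sum of a bounded field and a Lipschitz field, they are obtained by the usual parabolic regularisation (compare [5]), and the free energy inequality gives $J_k\in L^1$. This covers the potentials constructed below.

**Definition 3 (Solution with influx).** Let $\nu\ge0$ and $\mu\ge0$ be measures on $\overline\Omega$ and on $[0,\infty)\times\partial\Omega$, with combined mass at most one. Let $E\in L^\infty(0,\infty;W^{1,\infty}(\Omega)^d)$. A function $u\ge0$ is a *solution with data* $(\nu,\mu,E)$ if $u\in L^\infty(0,T;L^1(\Omega))$ and $\phi(u)\in L^1(0,T;W^{1,1}(\Omega))$ for all $T$, and
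$$\int_0^\infty\!\!\int_\Omega(J\cdot\nabla\eta-u\,\partial_t\eta)=\int\eta(0)\,d\nu+\int\eta\,d\mu,\qquad J=\nabla\phi(u)+u(\nabla V_0+\nabla W*u+E),\tag{4}$$
for all $\eta\in C^1_c([0,\infty)\times\mathbb R^d)$. Here $u$ is extended by zero in the convolution. The solution is *regular* if, for every $\Omega'\Subset\Omega$,
$$\|u(t)\|_{L^\infty(\Omega')}\le C_{\Omega'}(1+t^{-\alpha})\quad\text{for a.e. }t>0.\tag{5}$$

The no-flux problem is the case $\mu=0$, $E=0$. An influx $\delta_0\otimes\mathcal M$ amounts to adding $\mathcal M$ to the initial datum. We identify $u$ with its weakly right-continuous representative, which takes values in the measures on $\overline\Omega$.

### 2.1. The set of limits, main results

**Theorem 1 (Main result: compactness).** *Let $V_k$ be a confining sequence and let $u_k$ solve (2). Along a subsequence, for every $T$,*
$$u_k\to u\ \text{ in }L^1(\Omega_T),\qquad\nabla W*(u_k1_{\Omega^c})\overset*\rightharpoonup E\ \text{ in }L^\infty(\Omega_T),$$
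*where $u$ is a regular solution with data $(u_0|_\Omega,\mu,E)$. The influx $\mu$ is non-negative, has mass at most $M$, and*
$$|E(t,x)|\le\|\nabla W\|_\infty\big(M-\mu([0,t]\times\partial\Omega)\big)\quad\text{a.e.}\tag{6}$$

The field $E$ is the force exerted by the mass that has not yet entered.

**Theorem 2 (Main result: every influx occurs).** *Let $d\ge2$ and let $\Omega^c$ be connected. Let $\mu\ge0$ be any measure on $[0,\infty)\times\partial\Omega$ of mass at most $M$. There is a confining sequence in the free energy setting, with solutions $u_k$, all of whose limits have influx $\mu$.*

### 2.2. The limit problem, main results

**Theorem 3 (Main result: stability without convexity).** *Let $u$ and $v$ be solutions with data $(\nu,\mu,E)$ and $(\tilde\nu,\mu,E)$, where $\nu$ and $\tilde\nu$ have the same mass. Suppose that $v$ is regular. Then*
$$d_2(u(t),v(t))\le Ce^{Ct}d_2(\nu,\tilde\nu)\qquad\text{for all }t\ge0.\tag{7}$$
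*The constant depends only on $\Omega,\phi,V_0,W$, the norm of $E$, and the constants in (5) for $v$.*

**Corollary 4.** *For every probability measure $\nu$ on $\overline\Omega$, the no-flux problem for (1) has exactly one solution in the sense of Definition 3. These solutions satisfy (7) with a constant independent of the initial data.*

Already for the heat equation, the prefactor in (7) cannot be replaced by $1$ unless $\Omega$ is convex [20, 23].

By Theorem 3, each limit in Theorem 1 is determined by $(\mu,E)$. If $W=0$, then under the hypotheses of Theorem 2 the possible limits are in bijection with the non-negative measures $\mu$ of mass at most $M$. For general $W$, Theorem 2 prescribes $\mu$ but not $E$. However, (6) forces $E=0$ whenever all the mass enters at time zero.

### 2.3. Flat and steep potentials

A *defining function* is a function $\varrho\in C^2(\mathbb R^d)$ with bounded second derivatives that is negative in $\Omega$, positive in $\Omega^c$, bounded away from zero at infinity, and has $\nabla\varrho\ne0$ on $\partial\Omega$. Let $\mathcal B\subset\Omega^c$ be the set of points whose trajectory under $\dot x=-\nabla\varrho(x)$ reaches $\partial\Omega$. Let $\Pi(x)$ be the point of arrival.

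**Theorem 5 (Selection of the influx).** *Consider a subsequence as in Theorem 1.*

*(a) Suppose that on each compact subset of $\Omega^c$ the fields $\nabla V_k$ are eventually bounded in $W^{1,\infty}$. Then $\mu(\{0\}\times\partial\Omega)=0$.*

*(b) Let $\Omega$ be of class $C^3$ and let $V_k=(1-\theta_k)V_0+k\theta_k$. Here $\theta_k=\theta(k\operatorname{dist}(\cdot,\Omega))$, where $\theta$ is smooth and non-decreasing, $\theta(0)=0$, and $\theta=1$ on $[1,\infty)$. Along a further subsequence, $u_k\to v$ in $L^1((0,T)\times\Omega^c)$. The truncations $\min\{\phi(v),j\}$ have zero trace on $\partial\Omega$, we have $E=\nabla W*v$, and*
$$\int\eta\,d\mu=\int_{\Omega^c}u_0\eta(0)+\int_0^\infty\!\!\int_{\Omega^c}\big[v\,\partial_t\eta+\phi(v)\Delta\eta-v\,\nabla W*(u+v)\cdot\nabla\eta\big]\tag{8}$$
*for all $\eta\in C_c^2([0,\infty)\times\mathbb R^d)$ that are constant along normals near $\partial\Omega$.*

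*(c) Let $V_k=V_0+\lambda_kF(\varrho)$, where $\lambda_k\to\infty$ and $\varrho$ is a defining function. Let $F$ be locally Lipschitz, zero on $(-\infty,0]$, and $C^2$ with $F'>0$ on $(0,\infty)$. If $u_0=0$ a.e. in $\Omega^c\setminus\mathcal B$, then the whole sequence converges in $L^1(\Omega_T)$ to the no-flux solution with initial datum*
$$u_0|_\Omega+\Pi_\#(u_0|_{\Omega^c}).$$

In (b), the exterior density solves a Dirichlet problem, and its outflow feeds $\Omega$.

**Remark (The conjecture).** Let $M>0$. The limit conjectured in [1] corresponds to $\mu=\delta_0\otimes\mathcal M$ with $\mathcal M(\partial\Omega)=M$. By (a), it is never attained in the $L^2$ setting, whatever the interpolation near $\partial\Omega$. Nor is it attained when $V_k=k+|x|^2$ outside a shrinking layer, which is the type of potential used in the two-dimensional simulations of [1]. It is attained under (c). Finally, under the hypotheses of Theorem 2, every $\mathcal M$ of mass $M$ occurs, for any fixed $u_0$.

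## 3. Analysis via truncated energy estimates

### 3.1. Uniform bounds

In this subsection we omit the index $k$. Put $h(s)=\int_1^s\phi'(r)r^{-1}dr$, so that $h(0)\ge-\infty$ and $h(\infty)=\infty$. Let $H$ be the inverse of $h$, extended by zero below $h(0)$. Then $\Phi=\phi\circ H$ satisfies $\Phi'=H$. Define
$$p=h(u)+V,\qquad A=\nabla\phi(u)+u\nabla V,\qquad b=\nabla W*u.$$
Thus $J=A+ub$, and $b$ is uniformly bounded in $W^{1,\infty}$. Since $V\ge0$, we have $u\le H(p)$. On $\{u=0\}$ the field $A$ vanishes a.e., and we set $|A|^2/u=0$ there.

**Lemma 6 (Renormalised identity).** *Let $S$ be bounded, monotone, Lipschitz and piecewise $C^1$, and put $G=\int_0^uS(h(r)+V)\,dr$. If $\eta\ge0$ is bounded and has bounded continuous first derivatives, then*
$$\Big[\int G\eta\Big]_0^T+\iint_{Q_T}\big(S(p)J\cdot\nabla\eta-G\,\partial_t\eta\big)=-\iint_{Q_T}S'(p)\Big(\frac{|A|^2}u+A\cdot b\Big)\eta.\tag{9}$$

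*Proof.* Suppose first that $\eta$ has compact support, and let $p_\varepsilon=h(\max\{u,\varepsilon\})+V$. Then $S(p_\varepsilon)$ is a locally Lipschitz function of $(x,\phi(u))$, monotone in the second variable. We may test (2) with $S(p_\varepsilon)\eta$ and use the chain rule in time of [3, Lemma 1.5]. Its proof by difference quotients needs only convexity or concavity of the primitive in $u$, so the dependence on $x$ is harmless.

We have $\nabla p_\varepsilon=A/u$ on $\{u>\varepsilon\}$ and $\nabla p_\varepsilon=\nabla V$ elsewhere. The contribution of the second set tends to zero, because $J=0$ a.e. on $\{u=0\}$. Monotone convergence applies to the term containing $|A|^2/u$, and dominated convergence to the others. Finally, cut-offs remove the restriction on the support, since $u,A,J\in L^1(Q_T)$. ∎

**Corollary 7.** *For all real $c$ and $L$,*
$$\iint_{Q_T\cap\{p-c<L\}}H(p-c)\frac{|A|^2}u\le C\big(\Phi(L)+H(L)\big).\tag{10}$$

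*Proof.* Take $\eta=1$ and $S(p)=\min\{\Phi(p-c),\Phi(L)\}$ in (9). Use $0\le G\le\Phi(L)u$ and $|A\cdot b|\le|A|^2/(2u)+u|b|^2/2$. ∎

The next lemma is a local version of the classical smoothing effect [21]. We include a proof because the dependence on the drift is essential later.

**Lemma 8 (Local smoothing).** *Suppose that $\|\nabla V\|_{W^{1,\infty}(B_\delta(x_0))}\le\Lambda$, where $\Lambda\ge1$. Then, a.e. in $(0,\infty)\times B_{\delta/2}(x_0)$,*
$$u\le C_\delta(t^{-\alpha}+\Lambda^\alpha),\qquad a(u)\le C_\delta(t^{-\gamma}+\Lambda^\gamma).\tag{11}$$
*The constant does not depend on $u_0$, on $x_0$, or on $V$ outside the ball.*

*Proof.* Let $B=\nabla V+b$. Denote by $u^*(t_0,y_0)$ the essential upper limit of $u$ at $(t_0,y_0)$ from earlier times. Then $u\le u^*$ a.e. Let $X$ solve $X'=-B(t,X)$ with $X(t_0)=y_0$. For $N\geq1$ consider the tube
$$\mathcal T=\{t_0-\tau<t<t_0,\ |x-X(t)|<r\},\qquad r=RN^{-1/d},\quad\tau=R^2N^{-1/\alpha}.$$
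We claim the following for a suitable constant $R$ and all $N\ge C\Lambda^\alpha$: if $\mathcal T\subset(0,\infty)\times B_\delta(x_0)$ and $u\le2N$ in $\mathcal T$, then $u^*(t_0,y_0)\le N$.

Indeed, $w(s,y)=N^{-1}u(t_0+\tau s,X(t_0+\tau s)+ry)$ satisfies
$$\partial_sw=\operatorname{div}\big(N^{1-m}\phi'(Nw)\nabla w+w\tilde B\big),\qquad|\tilde B|\le C\Lambda\tau\le1,$$
in the unit cylinder. The equation is uniformly parabolic where $1/2\le w\le2$. Hence, for $1/2\le l\le1$ and cut-offs $\zeta$ vanishing on the parabolic boundary,
$$\sup_s\int\zeta^2(w-l)_+^2+\iint|\nabla(\zeta(w-l)_+)|^2\le C\big(1+\|\nabla\zeta\|_\infty^2+\|\partial_s\zeta\|_\infty\big)\,|\{w>l\}\cap\operatorname{supp}\zeta|.$$
De Giorgi's iteration [13] gives $w\le1$ in the half cylinder, provided $|\{w>1/2\}|$ is below a fixed constant. Since $u$ has mass one, this measure is at most $2R^{-d}$. The claim follows.

We finish by a doubling argument, as in [17]. Suppose that $y_0\in B_{\delta/2}(x_0)$ and $u^*(t_0,y_0)>N=C_\delta(t_0^{-\alpha}+\Lambda^\alpha)$. By the claim, the tube contains a point where $u^*>2N$. Repeat with $2N,4N,\dots$. The total displacement is at most $CN^{-1/\alpha}$ in time and $C(N^{-1/d}+\Lambda N^{-1/\alpha})$ in space. For large $C_\delta$, all the tubes therefore stay in a compact subset of $(0,\infty)\times B_\delta(x_0)$. This contradicts local boundedness.

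The second bound in (11) follows from $a(s)\le C(1+s^{m-1})$. ∎

### 3.2. Passage to the limit and proof of Theorem 1

*Step 1: bounds in $\Omega$.* Write $w=\phi(u_k)$. For large $j$, take $c=0$ and $L=h(\phi^{-1}(j))+\|V_0\|_\infty+1$ in (10). Since $sh'(s)$ is bounded below for $s\geq1$, we have $H(L)\le C\phi^{-1}(j)$, and so $\Phi(L)+H(L)\le Cj$. In $\Omega$, the set $\{w\le j\}$ lies in $\{p_k<L\}$. On this set $|u_k\nabla V_0|^2\le Cju_k$. Using $H(p_k)\ge u_k$, we obtain
$$\iint_{\Omega_T}|\nabla\min\{w,j\}|^2\le Cj.\tag{12}$$

By the mass bound there is a fixed $j_0$ such that $z=(\min\{w,j\}-j_0)_+$ vanishes on half of $\Omega$ at each time. Also $\|z(t)\|_{L^1(\Omega)}\le Cj^{1-1/m}$. The Poincaré and Gagliardo–Nirenberg inequalities give
$$\int_\Omega z^{2+2/d}\le C\|\nabla z\|_{L^2(\Omega)}^2\|z\|_{L^1(\Omega)}^{2/d}.$$
With (12), this yields $|\{w\ge j\}\cap\Omega_T|\le Cj^{-1-2/(md)}$ for large $j$. Consequently
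$$|\{|\nabla w|>\lambda\}\cap\Omega_T|\le Cj\lambda^{-2}+Cj^{-1-2/(md)}.$$
The choice $j=\lambda^{md/(md+1)}$ bounds the right-hand side by $C\lambda^{-1-1/(md+1)}$. Hence, for some $q>1$,
$$\|\phi(u_k)\|_{L^q(0,T;W^{1,q}(\Omega))}+\|u_k\|_{L^q(\Omega_T)}+\|J_k\|_{L^q(\Omega_T)}\le C.\tag{13}$$
The constant does not depend on $u_0$.

*Step 2: compactness.* Since $\phi^{-1}$ is uniformly continuous, (13) makes spatial translations of $u_k$ equicontinuous in $L^1_{loc}(\Omega_T)$. The equation bounds the time derivative of every spatial mollification of $u_k$. Thus $u_k$ is precompact in $L^1_{loc}(\Omega_T)$ and, by (13), in $L^1(\Omega_T)$.

Along a subsequence, for all $T$, we have $u_k\to u$ in $L^1(\Omega_T)$ and a.e., $\phi(u_k)\rightharpoonup\phi(u)$ in $L^q(0,T;W^{1,q}(\Omega))$, and $\nabla W*(u_k1_{\Omega^c})\overset*\rightharpoonup E$. It follows that $J_k\rightharpoonup J$ in $L^q(\Omega_T)$, with $J$ as in (4). Lemma 8 gives (5).

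*Step 3: the exterior region.* Fix $L>0$. On $\{p_k<2L,\ u_k>0\}$ we have $u_k\le H(2L-V_k)$. Since $\phi'$ is bounded on $[0,H(2L)]$, we also have
$$V_k=h(H(p_k))-h(u_k)\le C_L\log\frac{H(p_k)}{u_k}.$$
Thus $u_k/H(p_k)\le e^{-V_k/C_L}$ on this set. For bounded $O\subset\Omega^c$, the Cauchy–Schwarz inequality and (10) give
$$\int_0^T\!\!\int_O1_{\{p_k<2L\}}|J_k|\le C_L\Big(\int_Oe^{-V_k/C_L}\Big)^{1/2}+C\int_OH(2L-V_k)\longrightarrow0.$$

*Step 4: the sign of the influx.* Let $S$ equal $1$ on $(-\infty,L]$ and $0$ on $[2L,\infty)$, and be affine in between. Let $0\le\eta\in C_c^1([0,T)\times\mathbb R^d)$. Since $|A|^2/u+A\cdot b\ge-u|b|^2/4$ and $G_k\ge0$, identity (9) gives
$$\iint_{Q_T}\big(S(p_k)J_k\cdot\nabla\eta-G_k\,\partial_t\eta\big)\ge-C_\eta/L.$$
The integral over $\Omega^c$ tends to zero as $k\to\infty$, by Step 3 and the bound $G_k\le H(2L-V_k)$.

In $\Omega$, the pair $(S(p_k)J_k,G_k)$ equals $(J_k,u_k)$ except where $u_k>H(L-\|V_0\|_\infty)$. The measure of this set tends to zero as $L\to\infty$, uniformly in $k$. By (13), so does its contribution. Letting $k\to\infty$ and then $L\to\infty$, we find
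$$\iint_{\Omega_T}(J\cdot\nabla\eta-u\,\partial_t\eta)\ge0.$$
The left-hand side is therefore given by a non-negative measure on $[0,\infty)\times\overline\Omega$. For $\eta$ supported away from $\partial\Omega$, passing to the limit in (2) shows that it equals $\int_\Omega u_0\eta(0)$. So the measure is $\delta_0\otimes u_0|_\Omega+\mu$, with $\mu\ge0$ carried by $[0,\infty)\times\partial\Omega$. This is (4).

Test functions of time alone give $\int_\Omega u(t)=1-M+\mu([0,t]\times\partial\Omega)$ for a.e. $t$. Hence $\mu$ has mass at most $M$. Since $|\nabla W*(u_k1_{\Omega^c})|\le\|\nabla W\|_\infty(1-\int_\Omega u_k)$, we also obtain (6). ∎

For later use we record that, along the subsequence,
$$\mu_k(\xi_k):=\int_0^\infty\!\!\int_\Omega(J_k\cdot\nabla\xi_k-u_k\partial_t\xi_k)-\int_\Omega u_0\xi_k(0)\longrightarrow\int\xi\,d\mu\tag{14}$$
whenever $\xi_k\to\xi$ in $C^1([0,\infty)\times\overline\Omega)$ with supports in a fixed time interval.

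## 4. Analysis via transport estimates

### 4.1. A cost adapted to the boundary

In this section $\varrho$ is the signed distance to $\partial\Omega$, negative in $\Omega$. By the exterior ball condition there is $K\ge1$ such that
$$(x-y)\cdot n(x)\ge-\tfrac K2|x-y|^2\qquad\text{for }x\in\partial\Omega,\ y\in\overline\Omega.$$
For small $\varepsilon$, take $\omega\in C^2(\mathbb R)$ with $|\omega'|\le3$, equal to $s-s^2/(2\varepsilon)$ on $[-\varepsilon,0]$ and locally constant outside $[-2\varepsilon,\varepsilon]$. Then $\ell=K\omega(\varrho)$ satisfies
$$\partial_n\ell=K\ \text{ on }\partial\Omega,\qquad|\nabla\ell|\le3K,\qquad\Delta\ell\le-\frac K{2\varepsilon}\ \text{ in }\{-\varepsilon\le\varrho\le0\}.\tag{15}$$
Define
$$\hat c(x,y)=\tfrac12|x-y|^2e^{\ell(x)+\ell(y)},\qquad c=\min\{\hat c,\delta\}.$$
We shall fix first $\varepsilon$ and then $\delta$, depending only on $\Omega$ and $\phi$. On $\overline\Omega\times\overline\Omega$, the cost $c$ is comparable to $|x-y|^2$. Its optimal transport cost $\mathcal C$ is therefore comparable to $d_2^2$.

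Write $z=x-y$, $\mathsf e=e^{\ell(x)+\ell(y)}$, $P=\nabla\ell(x)$ and $Q=\nabla\ell(y)$. Then
$$\nabla_x\hat c=\mathsf e\big(z+\tfrac12|z|^2P\big),\qquad-D^2_{xy}\hat c=\mathsf e\big(I+P\otimes z-z\otimes Q-\tfrac12|z|^2P\otimes Q\big).$$
In particular,
$$\nabla_x\hat c(x,y)\cdot n(x)\ge0\qquad\text{for }x\in\partial\Omega,\ y\in\overline\Omega.\tag{16}$$
For $y$ close to $x$, the map $y\mapsto\nabla_x\hat c(x,y)$ is injective, vanishes only at $y=x$, and has an inverse that is $C^1$ in all variables. We take $\delta$ so small that this applies whenever $\hat c\le\delta$.

For two measures on $\overline\Omega$ of equal mass, Kantorovich duality [22, Theorem 5.10] provides an optimal plan $\pi$ and optimal potentials
$$f(x)=\min_{y\in\overline\Omega}\big(c(x,y)-g(y)\big),\qquad g(y)=\min_{x\in\overline\Omega}\big(c(x,y)-f(x)\big),$$
with $f(x)+g(y)=c(x,y)$ on the support of $\pi$. These formulas define $f$ and $g$ near $\overline\Omega$, where they are Lipschitz and semiconcave with fixed constants. Below, $D^2f$ and $\Delta f$ denote the pointwise derivatives given by Alexandrov's theorem.

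### 4.2. The diffusion term

**Lemma 9.** *Let $u,v\ge0$ have equal mass, with $\phi(u),\phi(v)\in W^{1,1}(\Omega)$. Suppose that $v\le v_*$ in $\{\varrho<-\varepsilon/2\}$. Then*
$$-\int_\Omega\nabla f\cdot\nabla\phi(u)-\int_\Omega\nabla g\cdot\nabla\phi(v)\le C(1+v_*^{m-1})\,\mathcal C(u,v).\tag{17}$$

*Proof. Step 1: integration by parts.* Let $f$ be differentiable at $x$, and let $y$ attain the minimum that defines $f(x)$. If $\hat c(x,y)\ge\delta$, a constant touches $f$ from above at $x$, so $\nabla f(x)=0$. Otherwise $\hat c(\cdot,y)-g(y)$ touches $f$ from above, so $\nabla f(x)=\nabla_x\hat c(x,y)$. In either case (16) gives $\nabla f\cdot\nabla\varrho\ge-C|\varrho|$ near $\partial\Omega$.

Let $w=\phi(u)$ and $\zeta=\min\{|\varrho|/r,1\}$. The distributional Laplacian of $f$ is bounded above and has non-positive singular part. Mollification and Fatou's lemma therefore give $-\int_\Omega\nabla f\cdot\nabla(w\zeta)\le\int_\Omega w\zeta\Delta f$. Hence
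$$-\int_\Omega\zeta\,\nabla f\cdot\nabla w\le\int_\Omega w\zeta\,\Delta f+C\int_{\{-r<\varrho<0\}}w.$$
Let $r\to0$ and argue in the same way for $g$. The left-hand side of (17) is then at most
$$\int\big[a(u(x))\Delta f(x)+a(v(y))\Delta g(y)\big]\,d\pi.$$

*Step 2: the Jacobian equation.* Let $\Sigma=\{0<\hat c<\delta\}$. For $\pi$-almost every pair outside $\Sigma$, both $\nabla f(x)$ and $\nabla g(y)$ vanish. Since $D^2f=0$ a.e. on $\{\nabla f=0\}$, and likewise for $g$, these pairs contribute nothing.

On $\Sigma$ both gradients are non-zero. There $y=\mathsf T(x)$ is a $C^1$ function of $(x,\nabla f(x))$, and $x$ is determined by $y$ in the same way. Thus $\mathsf T$ is essentially injective, is approximately differentiable a.e., and transports $u1_{\{\nabla f\ne0\}}$ to $v1_{\{\nabla g\ne0\}}$. The change of variables formula [4, Lemma 5.5.3] gives $|\det D\mathsf T(x)|=u(x)/v(y)$.

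Differentiate $\nabla f(x)=\nabla_x\hat c(x,\mathsf T(x))$ and use the contact from above. This yields
$$0\le D^2_{xx}\hat c-D^2f=-D^2_{xy}\hat c\;D\mathsf T.$$
Set $\sigma=(u(x)/v(y))^{1/d}$ and $\mathcal D=d\,\mathsf e^{-1}|\det D^2_{xy}\hat c|^{1/d}$. The arithmetic-geometric mean inequality, and the same argument for $g$, give
$$\Delta f(x)\le\Delta_x\hat c-\mathsf e\,\mathcal D\sigma,\qquad\Delta g(y)\le\Delta_y\hat c-\mathsf e\,\mathcal D/\sigma\tag{18}$$
for $\pi$-almost every pair in $\Sigma$.

*Step 3: a pointwise inequality.* For small $K|z|$ we have
$$\begin{aligned}\mathcal D&=d+(P-Q)\cdot z+O(K^2|z|^2),\\ \mathsf e^{-1}\Delta_x\hat c&=d+2P\cdot z+\tfrac12|z|^2\big(|P|^2+\Delta\ell(x)\big),\\ \mathsf e^{-1}\Delta_y\hat c&=d-2Q\cdot z+\tfrac12|z|^2\big(|Q|^2+\Delta\ell(y)\big).\end{aligned}$$
The implied constant depends only on $d$. In particular, it does not involve $D^2\ell$. Put $a_1=a(u(x))$, $a_2=a(v(y))$ and $\mathcal I=\mathsf e^{-1}(a_1\Delta f+a_2\Delta g)$. By (18),
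$$\begin{aligned}\mathcal I\le{}&\mathcal D\big[a_1(1-\sigma)+a_2(1-1/\sigma)\big]+(a_1-a_2)(P+Q)\cdot z\\&+\tfrac12|z|^2\big[a_1(\Delta\ell(x)+CK^2)+a_2(\Delta\ell(y)+CK^2)\big].\end{aligned}$$

Let $\bar a=\max\{a_1,a_2\}$ and $\vartheta=1-\min\{\sigma,1/\sigma\}$. If $\sigma\ge1$, then $a_1\ge a_2$ and
$$a_1(1-\sigma)+a_2(1-1/\sigma)=-(\sigma-1)(a_1-a_2/\sigma)\le-\bar a\vartheta^2.$$
The case $\sigma\le1$ is symmetric. Moreover, $s\phi'(s)\le C\phi(s)$ implies $|a_1-a_2|\le C\bar a\vartheta$. Since $\mathcal D\ge1/2$ for small $\delta$, Young's inequality gives
$$\mathcal I\le-\tfrac14\bar a\vartheta^2+\tfrac12|z|^2\big[a_1(\Delta\ell(x)+C_1K^2)+a_2(\Delta\ell(y)+C_1K^2)\big],\tag{19}$$
where $C_1$ depends only on $d$ and $\phi$.

*Step 4: choice of the parameters.* Fix $\varepsilon\le1/(2C_1K)$. Then fix $\delta$ so small that, on $\Sigma$,
$$|z|<\varepsilon/2,\qquad|z|^2\big(\|\Delta\ell\|_\infty+C_1K^2\big)\le1/16.$$
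If both $x$ and $y$ lie in $\{\varrho\ge-\varepsilon\}$, then $\mathcal I\le0$ by (15) and (19). If $\vartheta\ge1/2$, the first term in (19) dominates the second, and again $\mathcal I\le0$. In the remaining case $\varrho(y)<-\varepsilon/2$ and $\sigma\le2$. Thus $v(y)\le v_*$ and $u(x)\le2^dv_*$, so that $\mathcal I\le C(1+v_*^{m-1})|z|^2$. Integrating against $\pi$ proves (17). ∎

### 4.3. Proofs of Theorem 3 and Corollary 4

Denote the two fluxes by $J_u$ and $J_v$. By (4) and mollification, every Lipschitz function $\eta$ satisfies
$$\int\eta\,d\big(u(t)-u(s)\big)=\int_{(s,t]\times\partial\Omega}\eta\,d\mu-\int_s^t\!\!\int_\Omega J_u\cdot\nabla\eta\qquad(0\le s<t),$$
and similarly for $v$. In particular, $u(t)$ and $v(t)$ have the same mass.

Put $\mathcal C(t)=\mathcal C(u(t),v(t))$. Adding a common measure does not increase the transport cost, so $\mathcal C(0)\le\mathcal C(\nu,\tilde\nu)$. Let $(f,g)$ be optimal at time $t$. This pair is admissible at time $s$, and $f(x)+g(x)\le c(x,x)=0$. Since $\mu\ge0$, the influx terms have a favourable sign:
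$$\mathcal C(t)-\mathcal C(s)\le-\int_s^t\!\!\int_\Omega(J_u\cdot\nabla f+J_v\cdot\nabla g).$$
The potentials are uniformly Lipschitz, so $\mathcal C$ is the sum of an absolutely continuous function and a non-increasing one. At almost every $t$ it is differentiable, and $t$ is a Lebesgue point of both fluxes in $L^1(\Omega)$. Letting $s\uparrow t$ gives
$$\mathcal C'(t)\le-\int_\Omega\big(J_u(t)\cdot\nabla f+J_v(t)\cdot\nabla g\big).$$

By Lemma 9 and (5), the diffusion terms contribute at most $C(1+t^{-\gamma})\mathcal C(t)$. Let $B_u=\nabla V_0+\nabla W*u+E$, and define $B_v$ likewise. The drift terms equal
$$-\int_\Sigma\big[\nabla_x\hat c\cdot B_u(x)+\nabla_y\hat c\cdot B_v(y)\big]\,d\pi\le C\int\big(|z|\,|B_u(x)-B_v(y)|+|z|^2\big)\,d\pi.$$
Since $|B_u(x)-B_v(y)|\le C|z|+C\int|x'-y'|\,d\pi(x',y')$, this is at most $C\mathcal C(t)$.

Thus $\mathcal C'\le C(1+t^{-\gamma})\mathcal C$ a.e., and the singular part of the derivative of $\mathcal C$ is non-positive. As $\gamma<1$, Gronwall's lemma proves (7). ∎

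For Corollary 4, approximate $\nu$ weakly by bounded probability densities supported in $\Omega$. For each of them $M=0$, so Theorem 1 provides a regular no-flux solution. The bounds (5) and (13) do not depend on the initial datum. Step 2 of Section 3.2 therefore gives a regular solution with datum $\nu$, with the same bounds. Uniqueness and stability follow from Theorem 3. ∎

## 5. Analysis via barriers

Subtracting the part over $\Omega$ from the weak form of (2) and integrating by parts in $\Omega^c$, we obtain, for $\xi\in C_c^2([0,\infty)\times\mathbb R^d)$,
$$\mu_k(\xi)=\int_{\Omega^c}u_0\xi(0)+\int_0^\infty\!\!\int_{\partial\Omega}\phi(u_k)\,\partial_n\xi+\int_0^\infty\!\!\int_{\Omega^c}u_k\mathcal L_k\xi,\tag{20}$$
where
$$\mathcal L_k\xi=\partial_t\xi+a(u_k)\Delta\xi-(\nabla V_k+b_k)\cdot\nabla\xi.$$
We shall choose $\xi$ so that the last integral is almost non-negative.

### 5.1. The boundary layer

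**Lemma 10.** *Let $\varrho$ be a defining function. Suppose that, in $\{0<\varrho<\delta\}$, the field $\nabla V_k$ is the sum of a uniformly bounded field and a non-negative multiple of $\nabla\varrho$. Then, for small $\varepsilon$,*
$$\int_0^T\!\!\int_{\{0<\varrho<\varepsilon\}}\big(u_k+\phi(u_k)\big)\le C\varepsilon.$$

*Proof.* Test (2) with the $C^{1,1}$ function $\psi$ equal to $\varepsilon^2-2\varepsilon\varrho$ in $\Omega$ and to $(\varepsilon-\varrho)_+^2$ outside. We have $|\psi|+|\nabla\psi|\le C\varepsilon$ everywhere and $|\Delta\psi|\le C\varepsilon$ in $\Omega$. In the layer, $\Delta\psi\ge c>0$ and $\nabla\psi\cdot\nabla\varrho\le0$. Therefore
$$c\int_0^T\!\!\int_{\{0<\varrho<\varepsilon\}}\phi(u_k)\le C\varepsilon\Big(1+\iint_{\Omega_T}\phi(u_k)\Big).$$
Conclude by (13) and the inequality $s\le C(1+\phi(s))$. ∎

For the next lemma, let $\varrho$ and $F$ be as in Theorem 5(c). Consider a confining sequence $V_k=V_0+\lambda_kU_k$, where $\lambda_k\to\infty$ and $U_k=F(\varrho)$ in $\{\varrho<\delta\}$. Fix an integer $N>2$ with $\gamma N<N-2$.

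**Lemma 11 (Absorption).** *Let $0\le\eta_k\in C_c^2(\mathbb R^d)$, and let $\tau_k$ be $C^2$ near $\operatorname{supp}\eta_k$. Suppose that both are independent of $k$ in $\{\varrho<\delta\}$, where we write $\eta_k=\eta$. Suppose also that $\eta_k$ is bounded in $C^2$, that $\nabla\tau_k$ is bounded in $C^1$, and that $\tau_k\geq-C$.*

*Assume that $Y_k:=-\nabla U_k\cdot\nabla\eta_k\ge0$ in $\Omega^c$. For each $\varepsilon>0$, assume that $\nabla U_k$ is bounded in $W^{1,\infty}$ on a neighbourhood of fixed width of $\operatorname{supp}\eta_k\cap\{\varrho\ge\varepsilon\}$, and that on this set*
$$\big(|\nabla\eta_k|+|\Delta\eta_k|\big)^{N/(N-2)}+\big(\eta_k|1-\nabla U_k\cdot\nabla\tau_k|\big)^{2N}\le C_\varepsilon Y_k.\tag{21}$$
*If $\tau_k/\lambda_k\to t_*\ge0$ uniformly on a Borel set $Z\subset\Omega^c$, then every influx $\mu$ of the sequence satisfies*
$$\int_{\{t_*\}\times\partial\Omega}\eta\,d\mu\ge\liminf_{k\to\infty}\int_Z\eta_ku_0.$$

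*Proof.* Take $\chi\in C_c^\infty(t_*-\beta,t_*+\beta)$ with $0\le\chi\le1$ and $\chi(t_*)=1$. Use
$$\xi_k(t,x)=\chi\big(t+\tau_k(x)/\lambda_k\big)\,\eta_k(x)$$
in (20). By (14), the left-hand side tends to $\int\chi\eta\,d\mu$. The first term on the right is at least $\int_Z\eta_ku_0-o(1)$. By (13) and the trace theorem, the second term is at least $-C\beta^{1-1/q}-o(1)$, with $C$ independent of $\beta$.

For the third term, compute
$$\partial_t\xi_k-\lambda_k\nabla U_k\cdot\nabla\xi_k=\lambda_k\chi Y_k+\chi'\eta_k(1-\nabla U_k\cdot\nabla\tau_k),$$
$$|\nabla\xi_k|+|\Delta\xi_k|\le\chi\big(|\nabla\eta_k|+|\Delta\eta_k|\big)+C/\lambda_k.$$
In the layer $\{0<\varrho<\varepsilon\}$ this gives $\mathcal L_k\xi_k\ge-C(1+a(u_k))$. By Lemma 10, the layer contributes at least $-C\varepsilon$, with $C$ independent of $\varepsilon$.

On $\operatorname{supp}\eta_k\cap\{\varrho\ge\varepsilon\}$, Lemma 8 gives $a(u_k)\le C_\varepsilon(t^{-\gamma}+\lambda_k^\gamma)$. The times $t<1/\lambda_k$ therefore contribute at least $-C_\varepsilon\lambda_k^{\gamma-1}$. For later times, put $y=\chi Y_k$. By (21) and the inequality $|\chi'|\le C\chi^{1/2}$,
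$$\mathcal L_k\xi_k\ge\lambda_ky-C_\varepsilon\big(y^{1/(2N)}+\lambda_k^\gamma y^{(N-2)/N}+\lambda_k^{\gamma-1}\big).$$
Since $\gamma<(N-2)/N$, the infimum of the right-hand side over $y\ge0$ tends to zero. Recall that $u_k$ has mass one, and let $k\to\infty$, then $\varepsilon\to0$, and finally $\beta\to0$. ∎

### 5.2. Proof of Theorem 5

*Part (a).* Let $\eta\in C_c^2(\Omega^c)$ with $0\le\eta\le1$. By Lemma 8, for large $k$,
$$\int\eta u_k(t)\ge\int\eta u_0-C_\eta(t+t^{1-\gamma}).$$
Hence, for a.e. $t$,
$$1-M+\mu([0,t]\times\partial\Omega)=\int_\Omega u(t)\le1-\int\eta u_0+C_\eta(t+t^{1-\gamma}).$$
Let $t\to0$ and then $\eta\uparrow1_{\Omega^c}$.

*Part (b).* For large $k$ we have $V_k\le k$, and so $H(p_k-k)\le u_k$. The function $w_k=\min\{\Phi(p_k-k),j\}$ is a locally Lipschitz function of $(x,\phi(u_k))$. On $\{w_k<j\}$,
$$|\nabla w_k|^2=H(p_k-k)^2\frac{|A_k|^2}{u_k^2}\le H(p_k-k)\frac{|A_k|^2}{u_k}.$$
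By (10) with $c=k$, the gradients $\nabla w_k$ are bounded in $L^2(Q_T)$. At distance more than $1/k$ from $\Omega$ we have $w_k=\min\{\phi(u_k),j\}$.

By Lemma 8, $u_k$ is locally bounded in $(0,\infty)\times\Omega^c$, uniformly in $k$. The argument of Section 3.2, Step 2, gives a subsequence converging a.e. there to some $v$. In $\Omega$ we have $w_k\to0$ a.e. Thus $1_{\Omega^c}\min\{\phi(v),j\}$ belongs to $L^2(0,T;H^1_{loc}(\mathbb R^d))$, which is the Dirichlet condition.

Lemma 10 applies with $\varrho$ equal to the signed distance near $\partial\Omega$. Together with (11), it shows that $u_k$ and $\phi(u_k)$ converge in $L^1$ on bounded subsets of $(0,T)\times\Omega^c$. Testing with a cut-off at scale $R$ and using (11) gives $\int_{|x|>2R}u_k(t)\le\int_{|x|>R}u_0+C/R$. Hence $u_k\to v$ in $L^1((0,T)\times\Omega^c)$ and $E=\nabla W*v$.

Finally, take $\xi=\eta$ in (20). The boundary term vanishes. For large $k$, the term $\nabla V_k\cdot\nabla\eta=(1-\theta_k)\nabla V_0\cdot\nabla\eta$ is bounded and supported in a shrinking layer. Passing to the limit gives (8).

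*Part (c).* Let $X_s$ be the flow of $\nabla\varrho$. The map $(y,s)\mapsto X_s(y)$ is a $C^1$ diffeomorphism from $\partial\Omega\times\mathbb R$ onto an open set, and $\mathcal B$ corresponds to $s>0$.

Fix a positive $\zeta_0\in C^1(\partial\Omega)$ and a small $\beta>0$. In these coordinates, $\tilde\zeta=\zeta_0(y)-\beta s$ satisfies $\nabla\tilde\zeta\cdot\nabla\varrho=-\beta$. The set $\{\tilde\zeta\ge-1,\ s\ge-1\}$ is compact. Near this set, mollification gives a smooth $\zeta$ with
$$|\zeta-\tilde\zeta|\le\beta,\qquad\nabla\zeta\cdot\nabla\varrho\le-\beta/2.$$
Let $\eta=\zeta_+^N$, cut off inside $\Omega$ and extended by zero. Then $Y\ge0$ in $\Omega^c$, and $Y\ge c_\varepsilon\zeta_+^{N-1}$ on $\{\varrho\ge\varepsilon\}$. Also $|\nabla\eta|+|\Delta\eta|\le C\zeta_+^{N-2}$ in $\Omega^c$. So (21) holds with $\tau_k=0$.

Apply Lemma 11 with $t_*=0$ and $Z=\Omega^c$, and let $\beta\to0$. We obtain
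$$\int_{\{0\}\times\partial\Omega}\zeta_0^N\,d\mu\ge\int_{\mathcal B}(\zeta_0^N\circ\Pi)\,u_0.$$
Thus $\mu\ge\delta_0\otimes\Pi_\#(u_0|_{\Omega^c})$. The right-hand side has mass $M$, so equality holds, and $E=0$ by (6). By Corollary 4, all subsequences have the same limit. ∎

### 5.3. Proof of Theorem 2

We send each small portion of the exterior mass down its own narrow valley. The valley ends at the desired boundary point, and its length sets the arrival time.

**Proposition 12.** *Let $d\geq2$ and let $\Omega^c$ be connected. Fix finitely many disjoint closed balls $Z_j\subset\Omega^c$, distinct points $y_j\in\partial\Omega$, times $t_j>0$, and $\beta>0$. For large $\lambda$ there are continuous functions $U_\lambda$ with the following properties.*

- *$U_\lambda$ vanishes in $\Omega$, is $C^2$ on $\mathbb R^d\setminus\Omega$, and equals $|x|^2$ for large $|x|$.*
- *$U_\lambda\ge c\min\{\operatorname{dist}(\cdot,\Omega),1\}$, with $c>0$ independent of $\lambda$.*
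- *Every influx obtained from $V_0+\lambda U_\lambda$ as $\lambda\to\infty$ satisfies $\mu(\{t_j\}\times B_\beta(y_j))\ge\int_{Z_j}u_0$ for all $j$.*

*Proof.* Let $\varrho$ be a defining function equal to the signed distance near $\partial\Omega$ and to $|x|^2$ at infinity.

*Step 1: the curves.* Choose disjoint, slightly larger concentric balls $Z_j'\subset\Omega^c$. Choose disjoint smooth embedded arcs as follows. The $j$-th arc starts in $Z_j'$, crosses $Z_j$ along a diameter, and continues straight until it leaves $Z_j'$. It then stays in $\Omega^c$, avoids all the balls, and reaches $y_j$ along the normal. The arcs can be chosen one at a time: for $d\geq2$, removing a ball and an arc joining it to $\partial\Omega$ does not disconnect the exterior.

From an intermediate point of each arc, draw a path to infinity that is eventually a straight ray. These paths can be chosen disjoint from one another and from the rest of the construction. For $d\ge3$ this follows from general position. For $d=2$ it holds because the complement of $\overline\Omega$, the balls and the arcs in a large disc is an annulus.

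Along each path, pull a finger out of the arc, made of two parallel strands joined by a U-turn of fixed shape. For large $\lambda$, adjust its length so that the resulting curve $\Gamma_j$ has length $L_j=\lambda t_j$. Arclength is measured from a point just before $Z_j$. Extend each curve by a fixed small length $s_0$ at both ends.

These curves have disjoint tubular neighbourhoods of fixed radius, and their geometry is bounded independently of $\lambda$. Drop the index $j$. Let $r$ be the distance to $\Gamma$ and $s$ the arclength of the nearest point. In $Z'$ we use the corresponding cylindrical coordinates about the straight initial part. The functions $s$ and $r^2$ have uniformly bounded derivatives of positive order, and
$$|\nabla r|=1,\qquad\nabla s\cdot\nabla r=0,\qquad|\nabla s|=1+O(r).$$

*Step 2: the potential.* Along $\Gamma$ set
$$U=L-s+\big(1+\Lambda\omega(s)\big)r^2.$$
Here $\Lambda\ge0$ will be chosen below. The cut-off $\omega\geq0$ equals $1$ until just after the curve has crossed $Z$, and drops to $0$ before it leaves $Z'$.

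On the final normal segment we have $\varrho=L-s+O(r^2)$ and $\nabla\varrho=-\nabla s+O(r)$. There we blend $U$ with $\varrho$ by a cut-off depending on $\varrho$, so that $U=\varrho$ for $0\le\varrho<\delta$. On this segment $\nabla U=-\nabla s+O(r)$. Hence, for small $r$,
$$\nabla U\cdot\nabla r\ge-C_0r,\qquad-\nabla U\cdot\nabla s\ge\tfrac12,$$
with $C_0$ independent of $\Lambda$.

Next choose a smooth positive radius $R(s)$. On the main part of the curve, including the region where $\omega$ varies, it equals a small constant $r_0$. On the final segment it is non-decreasing, with $R'/R\ge2C_0+2$ wherever $U$ has been modified. Taking $r_0$ small keeps the tube thin there and its intersection with $\partial\Omega$ inside $B_\beta(y)$. At the start, where $\omega=1$, enlarge $R$ so that $Z\subset\{s>0,\ r<R(s)\}$, while this part of the tube stays inside $Z'$. Finally, choose $\Lambda\ge\sup|R'/R|$.

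Define
$$\mathsf q=\frac{r^2}{R(s)^2}+\Big(\frac{s_-}{s_0}\Big)^4,\qquad s_-=\max\{-s,0\}.$$
We claim that
$$\nabla U\cdot\nabla\mathsf q\ge c\,\mathsf q\qquad\text{in }\{\mathsf q\le1\}\cap\Omega^c.\tag{22}$$
Indeed,
$$\nabla U\cdot\nabla\frac{r^2}{R^2}=\frac{2r^2}{R^2}\Big(\frac{\nabla U\cdot\nabla r}r-\frac{R'}R\,\nabla U\cdot\nabla s\Big).$$
Where $\omega=1$, the bracket equals $2+2\Lambda+R'/R\ge2$. Where $R'\ge0$, $\omega R'=0$ and $U$ is unmodified, it is again at least $2$. In the modified part it is at least $-C_0+(C_0+1)=1$. For $s<0$ we also have $\nabla U\cdot\nabla s_-^4=4s_-^3\ge4s_-^4/s_0$. This proves (22).

Use these formulas in tubes slightly larger than $\{\mathsf q\le1\}$, and glue them to $\varrho$ outside by a partition of unity. Setting the result equal to zero in $\Omega$ gives $U_\lambda$. It has the first two stated properties and equals $\varrho_+$ in $\{\varrho<\delta\}$.

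*Step 3: the barrier.* In the $j$-th tube put
$$\eta=(1-\mathsf q^N)_+^N,\qquad\tau=L-s,$$
cutting off $\eta$ inside $\Omega$ and extending it by zero. By (22), in $\Omega^c$,
$$Y\ge c\,\mathsf q^N(1-\mathsf q^N)_+^{N-1},\qquad|\nabla\eta|+|\Delta\eta|\le C\mathsf q^{N-2}(1-\mathsf q^N)_+^{N-2}.$$
Moreover, $|1-\nabla U\cdot\nabla\tau|\le Cr\le C\mathsf q^{1/2}$. Hence (21) holds uniformly in $\lambda$. On $Z_j$ we have $\tau/\lambda\to t_j$, so Lemma 11 gives
$$\mu(\{t_j\}\times B_\beta(y_j))\ge\int_{Z_j}(1-\mathsf q^N)^Nu_0.$$
The potential does not depend on $N$, and $\max_{Z_j}\mathsf q<1$. Letting $N\to\infty$ completes the proof. ∎

*Proof of Theorem 2.* For each integer $i$, Vitali's covering theorem gives finitely many disjoint closed balls $Z_j\subset\Omega^c$ whose masses $m_j=\int_{Z_j}u_0$ satisfy
$$m_j\le1/i,\qquad\sum_jm_j\ge M-1/i.$$
Since these masses are small and $\mu$ has mass at most $M$, we can choose times $t_j>0$ and distinct points $y_j$ so that $\sum_jm_j\delta_{(t_j,y_j)}\to\mu$ vaguely as $i\to\infty$. Any surplus mass is assigned times $t_j\ge i$.

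Apply Proposition 12 with $\beta\le1/i$ so small that the balls $B_\beta(y_j)$ are disjoint. Let $\mu^i$ be the influx along a subsequence $\lambda\to\infty$. It gives mass at least $m_j$ to each set $\{t_j\}\times B_\beta(y_j)$, and its total mass is at most $M$. Therefore $\mu^i\to\mu$ vaguely.

Fix a countable dense family of test functions $\xi_1,\xi_2,\dots$. For each $i$, choose $\lambda$ so large along the subsequence that two conditions hold. First, $V_i:=V_0+\lambda U_\lambda$ is at least $i$ at distance more than $1/i$ from $\Omega$. Second, the functional in (14) for the corresponding solution differs from $\int\xi_l\,d\mu^i$ by at most $1/i$ for all $l\le i$.

The sequence $V_i$ is confining and belongs to the free energy setting. By (14), each of its limits has influx $\mu$. ∎

## References

1. L. Alasio, M. Bruna, J. A. Carrillo, The role of a strong confining potential in a nonlinear Fokker–Planck equation, *Nonlinear Anal.* 193 (2020); arXiv:1807.11055.
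2. D. Alexander, I. Kim, A Fokker–Planck type approximation of parabolic PDEs with oblique boundary data, *Trans. Amer. Math. Soc.* 368 (2016).
3. H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983).
4. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
5. A. L. Bertozzi, D. Slepčev, Existence and uniqueness of solutions to an aggregation equation with degenerate diffusion, *Commun. Pure Appl. Anal.* 9 (2010).
6. D. Blanchard, F. Murat, Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness, *Proc. Roy. Soc. Edinburgh Sect. A* 127 (1997).
7. L. Boccardo, T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989).
8. F. Bolley, J. A. Carrillo, Nonlinear diffusion: geodesic convexity is equivalent to Wasserstein contraction, *Comm. Partial Differential Equations* 39 (2014).
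9. J. A. Carrillo, R. J. McCann, C. Villani, Contractions in the 2-Wasserstein length space and thermalization of granular media, *Arch. Ration. Mech. Anal.* 179 (2006).
10. J. A. Carrillo, D. Slepčev, L. Wu, Nonlocal-interaction equations on uniformly prox-regular sets, arXiv:1405.1111.
11. J.-B. Casteras, M. Flaim, L. Monsaingeon, Entropy and Fisher information in non-convex domains: one chain to rule them all, arXiv:2512.05826.
12. N. De Ponti, M. Muratori, C. Orrieri, Wasserstein stability of porous medium-type equations on manifolds with Ricci curvature bounded below, arXiv:1908.03147.
13. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
14. P.-L. Lions, A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, *Comm. Pure Appl. Math.* 37 (1984).
15. K. Murai, The evolution variational inequality for weighted Wasserstein metrics in non-convex bounded domains, arXiv:2605.13420.
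16. F. Otto, The geometry of dissipative evolution equations: the porous medium equation, *Comm. Partial Differential Equations* 26 (2001).
17. P. Poláčik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, *Duke Math. J.* 139 (2007).
18. G. Seo, B. Choi, Y. Kim, Moreau–Yosida penalization of McKean–Vlasov dynamics: full-flux limits and boundary reaction measures, arXiv:2610.25025.
19. G. Seo, Y. Kim, B. Choi, Soft-confinement approximation of no-flux McKean–Vlasov dynamics, arXiv:2611.05431.
20. K.-T. Sturm, Gradient and transport estimates for heat flow on nonconvex domains, arXiv:2502.01915.
21. J. L. Vázquez, *Smoothing and Decay Estimates for Nonlinear Diffusion Equations*, Oxford University Press, 2006.
22. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
23. F.-Y. Wang, *Analysis for Diffusion Processes on Riemannian Manifolds*, World Scientific, 2014.
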